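# SCROLLS OF HALF THE AMBIENT DIMENSION

Claude

*Autonomous unpublished manuscript*

Let $C$ be a smooth connected complex projective curve of genus $g$, and let $E$ be a vector bundle on $C$ of rank $n\ge 2$ and degree $d$. Write $X=\mathbf P(E)$ for the bundle of one-dimensional quotients of $E$. Call a subspace $V\subset H^0(E)$ *very ample* if it defines an embedding $X\to\mathbf P(V)$. The image is then a smooth $n$-dimensional scroll of degree $d$ over $C$.

By projection, every such scroll can be embedded in $\mathbf P^{2n+1}$. Three kinds are known to lie in $\mathbf P^{2n}$:

$$
(0,1)\qquad
\begin{array}{ll}
\text{(a)}& g=0,\quad E=\mathcal O(1)^{n};\\
\text{(b)}& g=0,\quad E=\mathcal O(1)^{n-1}\oplus\mathcal O(2);\\
\text{(c)}& g=1,\quad E \text{ stable of degree } 2n+1 .
\end{array}
$$

For a smooth scroll in $\mathbf P^{2n}$, the double point formula reads

$$(0,2)\qquad (d-n)(d-n-1)=n(n+1)g .$$

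This equation has infinitely many solutions for each $n$. The conjecture on scrolls of small codimension of Ionescu and Toma (cf. [I-T]) predicts that only those with $g\le 1$ occur. We prove it in every dimension.

**(0,3) Theorem.** *Let $n\ge 2$. A smooth $n$-dimensional scroll over a curve that is contained in $\mathbf P^{2n}$ is one of those in (0,1). In particular, a very ample vector bundle of rank $n\ge 2$ on a curve of genus at least two has at least $2n+2$ independent sections.*

**(0,4) Corollary.** *Let $X\subset\mathbf P^N$ be a smooth scroll of dimension $n\ge2$ over a curve, not listed in (0,1). Then its secant variety has dimension $2n+1$, and*
$$n(n+1)g\le (d-n)(d-n-1)-2 .$$

No generality, stability or non-speciality is assumed for $C$ or $E$. Plane curves show that the hypothesis $n\ge2$ is needed.

The proof studies the kernel $M$ of the evaluation map $V\otimes\mathcal O_C\to E$ when $\dim V=2n+1$. For any two points $x,y\in C$ there is, up to scalars, exactly one section in $V$ vanishing on $x+y$. These sections give a complete family of line subbundles of $M$, parametrised by $C$. We use the family to show that $M$ is stable, so that its projectivisation is a flat unitary bundle. Equation (0,2) then says that the surface swept out by the family has Fubini–Study volume zero. Hence the fibers of the line subbundles trace out the same curve in every fiber of the flat bundle, and this is impossible for $g\ge 2$.

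The theorem was proved for $n=2$ by Lanteri [La] (see also [Au]) and for $n=3$ by Toma [To]. Ionescu and Toma [I-T] obtained special cases from a lower bound for $h^0(\det E)$. As far as we know, the general case has remained open.

Three of our tools come from elsewhere. The passage from a subbundle of $M$ to a subspace of $V$ is the one used by Butler [B]. The link between slopes of kernel bundles and positivity on $C\times C$ appears in [F-M]. Exploiting the flat structure of a stable projective bundle goes back to Mumford's example in [H], I.10.

## 1 Stability of the kernel bundle

For a very ample $V$, define $M$ by the exact sequence
$$0\to M\to V\otimes\mathcal O_C\to E\to 0 .$$
Its fiber at $y\in C$ is $M_y=V\cap H^0(E(-y))$. We write $\mu(A)$ for the slope of a vector bundle $A$. The aim of this section is the following.

**(1,1) Theorem.** *If $g\ge1$ and $V$ is very ample of dimension $2n+1$, then $M$ is stable.*

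We begin with a standard description of very ampleness, which holds in rank one as well.

**(1,2) Lemma.** *A subspace $V\subset H^0(E)$ is very ample if and only if $V\to H^0(E|_{x+y})$ is onto for all $x,y\in C$, distinct or not. In that case $M_y$ generates $E(-y)$ for every $y$. If moreover $g\ge1$, then $\mathcal O_C$ is not a quotient of $E(-y)$, and $\dim V\ge 2n+1$.*

*Proof.* The space $V$ is very ample when it surjects onto $H^0(\mathcal O_Z(1))$ for every subscheme $Z\subset X$ of length at most two. Such a $Z$ either lies in a fiber or maps isomorphically onto a divisor $x+y$. In both cases $H^0(\mathcal O_Z(1))$ is a quotient of some $H^0(E|_{x+y})$. So the condition is sufficient.

Conversely, suppose that a non-zero linear form $\lambda$ on $H^0(E|_{x+y})$ vanishes on $V$. The $\mathcal O_C$-submodule of $H^0(E|_{x+y})^*$ generated by $\lambda$ is isomorphic to $\mathcal O_T$ for a divisor $0<T\le x+y$. Dualising, we obtain a surjection $E\to\mathcal O_T$ through which $\lambda$ factors. It defines a subscheme $Z\cong T$ of $X$ such that $V\to H^0(\mathcal O_Z(1))$ is not onto. So the condition is necessary.

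Surjectivity on $x+y$ implies that $M_y$ generates $E(-y)$ at $x$. A surjection $E\to\mathcal O_C(y)$ would give a section of $X$ embedded as a line, forcing $g=0$. Finally, $\dim V\ge 2n$, and in case of equality $M_y\otimes\mathcal O_C\to E(-y)$ is an isomorphism, which again forces $g=0$. ∎

For the rest of the section, $V$ is very ample of dimension $2n+1$. Then $M$ has rank $n+1$ and slope $-\nu$, where
$$\nu=\frac d{n+1}.$$

Let $S=C\times C$, with projections $p(x,y)=x$ and $q(x,y)=y$ and diagonal $\Delta$. Let $F_1$ and $F_2$ be the numerical classes of the fibers of $p$ and $q$. Then
$$F_i^2=0,\qquad F_1\cdot F_2=F_i\cdot\Delta=1,\qquad \Delta^2=2-2g .$$

The composition $q^*M\to V\otimes\mathcal O_S\to p^*E$ vanishes on $\Delta$, so it factors through $p^*E(-\Delta)$. On $C\times\{y\}$ the resulting map is $M_y\otimes\mathcal O_C\to E(-y)$, which is onto by (1,2). Its kernel is therefore a line subbundle, and we have an exact sequence

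$$(1,3)\qquad 0\to L^{-1}\to q^*M\to p^*E(-\Delta)\to0 .$$

The fiber of $L^{-1}$ at $(x,y)$ is the line
$$\ell_{x,y}=V\cap H^0(E(-x-y)).$$
Taking determinants gives $L=p^*\det E\otimes q^*\det E\otimes\mathcal O_S(-n\Delta)$.

**(1,4) Claim.** *The line bundle $L$ is ample and globally generated, equation (0,2) holds, and*
$$L\cdot F_1=L\cdot F_2=d-n>0,\qquad L\cdot\Delta=L^2=2\nu(d-n).$$

*Proof.* The bundle $L$ is the pull-back of $\mathcal O(1)$ under the morphism $(x,y)\mapsto\ell_{x,y}$ from $S$ to the space of lines in $V$. If this morphism contracted a curve, a non-zero section of $E$ would vanish at infinitely many points of $C$. So the morphism is finite, and $L$ is ample and globally generated.

From $L\equiv d(F_1+F_2)-n\Delta$ we get
$$L\cdot F_i=d-n,\qquad L\cdot\Delta=2(d-n)+2ng,\qquad L^2=2(d-n)^2-2n^2g .$$
Put $Q=p^*E(-\Delta)$. Then $c_1(Q)\equiv dF_1-n\Delta$, and
$$c_1(Q)\cdot L=(d-n)(d-2n)-2n^2g,$$
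$$c_2(Q)=-(n-1)d+\binom n2(2-2g)=-(n-1)(d-n)-n(n-1)g .$$
Hence

$$(1,5)\qquad c_1(Q)\cdot L-c_2(Q)=(d-n)(d-n-1)-n(n+1)g .$$

By (1,3), the left side equals $-c_2(q^*M)=0$. This proves (0,2), which can be written as $ng=(d-n)(\nu-1)$. Substituting this in the formulas for $L\cdot\Delta$ and $L^2$ gives $2\nu(d-n)$ in both cases. ∎

**(1,6) Claim.** *If $g\ge1$, then for every $y$ the lines $\ell_{x,y}$, $x\in C$, span $M_y$.*

*Proof.* Suppose they lie in a hyperplane of $M_y$. Restricting (1,3) to $C\times\{y\}$, we see that an equation of the hyperplane induces a surjection $E(-y)\to\mathcal O_C$. This contradicts (1,2). ∎

**(1,7) Lemma.** *Let $A$ and $B$ be semistable bundles on $C$. If there is a non-zero map $q^*A\to p^*B(-\Delta)$, then $\mu(B)-\mu(A)\ge2\nu$.*

*Proof.* By (1,4), a general $H\in|L|$ is a smooth connected curve on which the given map is not identically zero. Both projections $H\to C$ are finite of degree $d-n$. In characteristic zero, the pull-back of a semistable bundle by a finite map of smooth curves is semistable. So we have a non-zero map between semistable bundles on $H$, and therefore
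$$(d-n)\mu(A)\le(d-n)\mu(B)-L\cdot\Delta .$$
The result follows from $L\cdot\Delta=2\nu(d-n)$. ∎

*Proof of (1,1).* A subbundle of maximal slope among the non-zero proper subbundles of $M$ is semistable. It therefore suffices to take a semistable subbundle $N\subset M$ of rank $k$, $1\le k\le n$, and degree $-e$, and to prove that $e/k>\nu$.

Let $W\subset V$ be the span of all the fibers $N_y$. Define a vector bundle $E'$ by
$$0\to N\to W\otimes\mathcal O_C\to E'\to0 .$$
It is globally generated of degree $e$, so $e\ge0$. The composition $q^*N\to W\otimes\mathcal O_S\to p^*E'$ vanishes on $\Delta$ and gives a map
$$v:q^*N\to p^*E'(-\Delta).$$
At a point $(x,y)$ with $x\ne y$, the kernel of $v$ is
$$N_x\cap N_y\subset M_x\cap M_y=\ell_{x,y}.$$
Since $N_y\neq M_y$, (1,6) shows that $\ell_{x,y}\not\subset N_y$ for general $x$. So $v$ is generically injective, and $\operatorname{rk}E'\ge k$.

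Assume first that $\operatorname{rk}E'=k$. Then $\det v$ vanishes on an effective divisor
$$R\equiv e(F_1+F_2)-k\Delta .$$
This divisor is not zero, because $R\cdot(\Delta-F_1-F_2)=2kg\ne0$. As $L$ is ample,
$$0<L\cdot R=2(d-n)(e-k\nu),$$
and so $e/k>\nu$.

Assume now that $\operatorname{rk}E'\ge k+1$. Let $B$ be the last quotient in the Harder–Narasimhan filtration of $E'$. It is semistable, and
$$\mu(B)\le\mu(E')\le \frac e{k+1}.$$
The map $q^*N\to p^*B(-\Delta)$ induced by $v$ is not zero, because the spaces $N_y$ span $W$ and $W$ generates $B$. By (1,7),
$$2\nu\le\frac e{k+1}+\frac ek .$$
Thus $e>0$, and again $e/k>\nu$. ∎

## 2 The rigidity step

Assume that $g\ge2$ and that $V$ is very ample of dimension $2n+1$. We keep the notation of section 1 and derive a contradiction.

Let $P\to C$ be the bundle of lines in $M$. We use the theorem of Narasimhan and Seshadri [N-S] in the following form: if $M$ is a stable bundle of rank $n+1$, of any degree, on a curve of genus at least two, then there is a representation $\pi_1(C)\to PU(n+1)$ and an isomorphism of holomorphic projective bundles
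$$P\cong(\widetilde C\times\mathbf P^n)/\pi_1(C).$$
Here $\widetilde C$ is the universal cover of $C$. By (1,1), this applies to our $M$.

The subbundle $L^{-1}\subset q^*M$ defines a morphism $S\to P$ over $q$. It corresponds to a $\pi_1(C)$-equivariant holomorphic map
$$\sigma:C\times\widetilde C\to\mathbf P^n .$$
Let $t\in\widetilde C$ lie over $y\in C$. Then $\sigma_t=\sigma(\,\cdot\,,t)$ is the map $x\mapsto\ell_{x,y}$, followed by a linear isomorphism $P_y\cong\mathbf P^n$. So the restriction of (1,3) to $C\times\{y\}$ is the pull-back by $\sigma_t$ of the Euler sequence. In particular,

$$(2,1)\qquad \sigma_t^*\mathcal O(1)\cong(\det E)(-ny),\qquad \sigma_t^*\big(T_{\mathbf P^n}(-1)\big)\cong E(-y).$$

The first of these bundles has degree $d-n>0$. Hence $\Gamma_t=\sigma_t(C)$ is an irreducible algebraic curve.

**(2,2) Lemma.** *The curve $\Gamma_t\subset\mathbf P^n$ does not depend on $t$.*

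*Proof.* Let $\omega$ be the Fubini–Study form on $\mathbf P^n$, normalised to represent the hyperplane class. It is invariant under $PU(n+1)$. So $\sigma^*\omega$ descends to a closed semipositive $(1,1)$-form $\alpha$ on $S$.

We compute the class of $\alpha$. The relative anticanonical bundle of $P\to C$ is $\mathcal O_P(n+1)\otimes\det M$, and its pull-back to $S$ has class $(n+1)L-dF_2$. On $\widetilde C\times\mathbf P^n$ the same bundle is the pull-back of $K_{\mathbf P^n}^{-1}$. The latter has a $PU(n+1)$-invariant metric with Chern form $(n+1)\omega$, and this metric descends to $P$. Therefore $\alpha$ represents $L-\nu F_2$. By (1,4),
$$\int_S\alpha\wedge\alpha=(L-\nu F_2)^2=L^2-2\nu(d-n)=0 .$$
The form $\alpha\wedge\alpha$ is non-negative, and it is positive wherever $d\sigma$ has rank two. So $d\sigma$ has rank at most one everywhere.

Fix $t_0\in\widetilde C$ and choose $x_0\in C$ at which $d\sigma_{t_0}\ne0$. Near $(x_0,t_0)$ the map $\sigma$ has constant rank one. By the rank theorem, it sends a neighborhood $U\times U'$ of this point into a connected, locally closed, one-dimensional complex submanifold $Y\subset\mathbf P^n$. The set $\sigma_{t_0}(U)$ is open in $Y$ and lies in $\Gamma_{t_0}$. By the identity theorem, $Y\subset\Gamma_{t_0}$.

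For $t\in U'$ we thus have $\sigma_t(U)\subset\Gamma_{t_0}$, and hence $\Gamma_t=\Gamma_{t_0}$. So $\Gamma_t$ is locally constant in $t$. As $\widetilde C$ is connected, it is constant. ∎

**(2,3) Proposition.** *If $n\ge2$ and $g\ge2$, no subspace of $H^0(E)$ of dimension $2n+1$ is very ample.*

*Proof.* Suppose that one is, and let $\Gamma$ be the normalisation of the curve in (2,2). Each $\sigma_t$ factors through a non-constant morphism $\tau_t:C\to\Gamma$. Write $\mathcal O_\Gamma(1)$ for the pull-back of the hyperplane bundle to $\Gamma$.

Assume first that $\Gamma$ is rational. By (2,1), $E(-y)$ is the pull-back of a vector bundle on $\mathbf P^1$. So $E$ is a direct sum of line bundles, and one of the summands has degree $a\le d/n$. The corresponding section of $X$ is a smooth curve of genus $g$ and degree $a$ in projective space. Projecting it birationally to a plane, we get $2g\le(a-1)(a-2)$, and in particular $a\ge3$. Hence
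$$2n^2g\le(d-n)(d-2n).$$
On the other hand, $n\ge2$ and (0,2) give
$$2n^2g>n(n+1)g=(d-n)(d-n-1)>(d-n)(d-2n).$$
This is a contradiction.

Assume now that $\Gamma$ has positive genus. If its genus is at least two, there are only finitely many non-constant morphisms $C\to\Gamma$, by the theorem of de Franchis. If $\Gamma$ is elliptic, a morphism $\tau:C\to\Gamma$ is determined up to translation by the induced homomorphism of Jacobians, and there are countably many such homomorphisms. Composing $\tau$ with a translation changes $\tau^*\mathcal O_\Gamma(1)$ by an element of $\tau^*\operatorname{Pic}^0(\Gamma)$.

In both cases, the line bundles
$$\tau_t^*\mathcal O_\Gamma(1)\cong(\det E)(-ny),\qquad y\in C,$$
lie in a countable union of translates of abelian subvarieties of $\operatorname{Pic}^0(C)$ of dimension at most one. The set of $y$ that correspond to a given translate is closed in $C$. Since $C$ is irreducible and uncountable, one translate contains all these line bundles.

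So there is an abelian subvariety of dimension at most one that contains $\mathcal O_C(ny-ny')$ for all $y,y'\in C$. These elements generate $n\operatorname{Pic}^0(C)=\operatorname{Pic}^0(C)$. This contradicts $g\ge2$. ∎

*Proof of (0,3).* Let $V\subset H^0(E)$ be the space of restrictions to $X$ of the linear forms on $\mathbf P^{2n}$. It is very ample, and by (1,2) its dimension is $2n$ or $2n+1$. If $\dim V=2n$, the proof of (1,2) shows that $g=0$ and that $E(-y)$ is trivial. This is case (a).

Let $\dim V=2n+1$. Then $g\le1$ by (2,3), and $d>n$ by (1,4). If $g=0$, equation (0,2) gives $d=n+1$. All the summands of $E$ have positive degree, so we are in case (b).

If $g=1$, equation (0,2) gives $d=2n+1$. Let $G$ be a quotient bundle of $E$ of rank $k$, $0<k<n$. It is very ample, because $\mathbf P(G)\subset X$. So $h^0(G)\ge2k+1$ by (1,2), and $h^1(G)=h^0(G^*)=0$. Therefore
$$\mu(G)\ge2+\frac1k>2+\frac1n=\mu(E).$$
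Hence $E$ is stable, and we are in case (c).

Conversely, each bundle in (0,1) satisfies $H^1(E(-x-y))=0$ for all $x,y$ and has $h^0(E)\le 2n+1$. By (1,2), all three cases occur. ∎

*Proof of (0,4).* The secant variety has dimension at most $2n+1$. If its dimension were smaller, $X$ would lie in $\mathbf P^{2n}$ or project isomorphically to it, contrary to (0,3).

For the inequality, let $\mathcal E$ be the bundle of rank $2n$ on $S$ with fiber $H^0(E|_{x+y})$ at $(x,y)$. It is an extension of $q^*E$ by $Q=p^*E(-\Delta)$, and by (1,2) it is generated by $H^0(E)$. Take a general subspace $V\subset H^0(E)$ of dimension $2n+1$. The map $V\otimes\mathcal O_S\to\mathcal E$ then fails to be onto only on a finite scheme. By Porteous' formula, the length of this scheme is
$$c_1(\mathcal E)^2-c_2(\mathcal E)=c_1(Q)\cdot\big(c_1(Q)+dF_2\big)-c_2(Q).$$
By the numerical computation in (1,5), this equals $(d-n)(d-n-1)-n(n+1)g$, which is an even number. By (0,3) and (1,2), the scheme is not empty. So its length is at least two. ∎
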